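\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\ED}{EDdeg}

\begin{document}
\title{A short proof of the transfer principle for ED degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bik and Draisma equates the Euclidean distance degree of a group-stable variety with that of a linear slice. We give a short proof that uses neither the Weyl group nor the Chevalley restriction theorem for polar representations. The theorem was stated for all algebraic groups, but its original proof needs a reductive group, and we show that it is false without this assumption. Our argument proves it for all reductive groups and gives the correct formula for arbitrary ones.
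\end{abstract}
\maketitle

\section{Introduction}

Let $\langle-|-\rangle$ be a non-degenerate symmetric bilinear form on a complex vector space $V$ of finite dimension, and let $X\subseteq V$ be a closed subvariety, possibly reducible. A point $x$ of the smooth locus $X^{\reg}$ is an \emph{ED critical point} for $u\in V$ if
\[
u-x\perp T_xX.
\]
All sufficiently general $u$ have the same finite number of ED critical points. This number is the \emph{Euclidean distance degree} $\ED_V(X)$ of \cite{DHOST}.\bigskip

When $X$ has symmetries, one can often do the count in a smaller space. For example, let $V$ be the space of symmetric $n\times n$ matrices with the trace form, and let $X$ consist of those of rank at most one. The diagonal matrices in $X$ form $n$ lines. Each line carries one critical point for a general diagonal matrix $u$, and $\ED_V(X)=n$. Observe that each of the $n$ lines sweeps out a dense subset of $X$ under conjugation by $\OO_n(\CC)$. This note is built around that property.\bigskip

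Drusvyatskiy, Lee, Ottaviani and Thomas \cite{DLOT} proved such a transfer principle for real matrix varieties stable under left and right multiplication by orthogonal matrices. Bik and Draisma \cite{BD} then considered any complex algebraic group $G$, with Lie algebra $\g$, that acts orthogonally on $V$ and preserves $X$. Given a linear subspace $V_0\subseteq V$, they put $X_0=X\cap V_0$ and impose two conditions:
\begin{itemize}
\item[(1)] $V=V_0\oplus\g v$ and $V_0\perp\g v$ for all sufficiently general $v\in V_0$;
\item[(2)] $\overline{GX_0}=X$.
\end{itemize}
Here $\g v$ is the tangent space to the orbit $Gv$ at $v$. Their Main Theorem asserts that (1) and (2) imply
\begin{equation}\tag{$*$}\label{eq:transfer}
\ED_V(X)=\ED_{V_0}(X_0).
\end{equation}

The proof in \cite{BD} sets up a correspondence between certain $G$-stable subvarieties of $V$ and the subvarieties of $V_0$ stable under a finite Weyl group $W$. It rests on the restriction theorem $\CC[V]^G\cong\CC[V_0]^W$ of Dadok and Kac \cite[Theorem 2.9]{DK}, which applies once $V$ has been identified as a polar representation of a reductive group. Reductivity is missing from the statement in \cite{BD}, and it cannot be omitted: we exhibit a smooth surface in $\CC^4$ for which (1) and (2) hold and the two sides of \eqref{eq:transfer} are $1$ and $2$.\bigskip

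We prove \eqref{eq:transfer} for every reductive group, and a corrected formula for every group. A dimension count shows that the components of $X_0$ that should be counted are those that sweep out a component of $X$. For reductive $G$, the going-down theorem shows that all of them do. For this we only need $\CC[V_0]$ to be integral over $\CC[V]^G$, and we never have to decide which polynomials on $V_0$ extend to invariants. So the Weyl group, the correspondence and the theory of polar representations all drop out.\bigskip

Several ingredients come from earlier work, although we prove them here. The final comparison of critical points is that of \cite[Lemmas 21 and 22]{BD}, and half of it was extended to all orthogonal representations by Ottaviani \cite[Theorem 1.2]{O}. The closedness of the orbits through $V_0$ and the integrality just mentioned go back to \cite[Lemma 2.1 and Proposition 2.2]{DK}. The device of moving a general point of $V_0$ to a real point is from the proof of \cite[Theorem 13]{BD}. Among later results, Ken \cite{K} adapts the slicing method to real critical points of the Hermitian distance, and Mullane \cite[Theorem 6.5 and Remark 6.6]{M} gives a direct proof for one family of hypersurfaces, where the group may be non-reductive.\bigskip

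Section~\ref{section:results} contains the precise statement and Section~\ref{section:example} the counterexample. Section~\ref{section:classical} lists the four classical facts that we use, and Section~\ref{section:proof} gives the proof.

\section{Main results}\label{section:results}

We keep the notation $V,G,V_0,X,X_0$ of the introduction. Replacing $G$ by its image, we regard it as a closed subgroup of $\OO(V)$. It need not be connected. Varieties are reduced, and topological terms refer to the Zariski topology.

\begin{de}
An irreducible component $Z$ of $X_0$ is \emph{dominant} if $\overline{GZ}$ contains an irreducible component of $X$. We write $X_1$ for the union of the dominant components.
\end{de}

\begin{main}
Let $G\subseteq\OO(V)$ be an algebraic group, let $V_0$ be a subspace satisfying \textup{(1)}, and let $X\subseteq V$ be closed and $G$-stable.
\begin{itemize}
\item[(a)] We have $\ED_V(X)=\ED_{V_0}(X_1)$.
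\item[(b)] If $G$ is reductive and \textup{(2)} holds, then $X_1=X_0$. Consequently $\ED_V(X)=\ED_{V_0}(X_0)$.
\end{itemize}
\end{main}

\begin{re}
The ED degree is additive over irreducible components, by Lemma~\ref{lm:generic} below. So (a) says, for an arbitrary group, that \eqref{eq:transfer} holds if and only if every non-dominant component of $X_0$ has ED degree zero.
\end{re}

\begin{re}
If $V$ is the complexification of a Euclidean space and $G$ is the Zariski closure of a group of linear isometries of that space, then $G$ is automatically reductive. Thus (b) covers the setting of real distance problems with real symmetries, including that of \cite{DLOT}. It also covers all representations listed in \cite[Section 7]{BD}.
\end{re}

\section{Interlude: a non-reductive counterexample}\label{section:example}

Give $V=\CC^4$ the coordinates $(x_1,x_2,y_1,y_2)$ and the form
\[
\langle (x,y)|(x',y')\rangle=x_1y_1'+x_2y_2'+y_1x_1'+y_2x_2'.
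\]
The isometries
\begin{align*}
\tau_\lambda(x,y)&=(\lambda x_1,\ \lambda^2x_2,\ \lambda^{-1}y_1,\ \lambda^{-2}y_2), &&\lambda\in\CC^*,\\
\sigma_c(x,y)&=(x_1+cy_2,\ x_2-cy_1,\ y_1,\ y_2), &&c\in\CC,
\end{align*}
satisfy $\tau_\lambda\sigma_c\tau_\lambda^{-1}=\sigma_{\lambda^3c}$, so they generate a two-dimensional algebraic group $G$. Put
\[
V_0=\{(a,a,2b,-b)\mid a,b\in\CC\}.
\]
For $v=(a,a,2b,-b)$ we have $\langle v|v\rangle=2ab$, so $V_0$ is non-degenerate. Its orthogonal complement is spanned by $(1,2,0,0)$ and $(0,0,1,-1)$. The space $\g v$ is spanned by $(a,2a,-2b,2b)$ and $(-b,-2b,0,0)$, and hence equals $V_0^\perp$ whenever $b\neq0$. So (1) holds.

Let $X$ be the smooth surface with equations $4x_1=x_2y_1$ and $4y_2=-y_1^2$. It is parametrised isomorphically by
\[
p(s,t)=(st,\ 2s,\ 2t,\ -t^2),\qquad (s,t)\in\CC^2.
\]
We have $\tau_\lambda p(s,t)=p(\lambda^2s,t/\lambda)$ and $\sigma_cp(s,t)=p(s-ct,t)$. Therefore $X$ is $G$-stable, and the orbit of $p(0,1)\in V_0$ is the dense subset where $t\neq0$. So (2) holds.

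The point $p(s,t)$ lies in $V_0$ exactly when $st=2s$ and $t^2=t$. Hence $X_0=\{0,p(0,1)\}$ and
\[
\ED_{V_0}(X_0)=2.
\]
On the other hand, $\langle p|p\rangle$ vanishes identically. So the ED critical points on $X$ for $u=(u_1,\dots,u_4)$ are the critical points of
\[
\langle u|p(s,t)\rangle=2u_1t-u_2t^2+u_3st+2u_4s.
\]
They are given by $u_3t+2u_4=0$ and $u_3s-2u_2t+2u_1=0$. For $u_3\neq0$ there is exactly one solution, so
\[
\ED_V(X)=1.
\]
The discrepancy comes from the origin, which is a non-dominant component of $X_0$. It lies in the closure of the orbit of $p(0,1)$.

\begin{re}
The tangent space of $X$ at $p(0,1)$ is the non-degenerate space $V_0^\perp$, so the example also meets the additional condition of \cite[Remark 2]{BD}. It is defined over $\RR$, but with an indefinite form. The Main Theorem of \cite{BD} does not require $X$ to be the complexification of a variety in a Euclidean space, and we do not study whether that requirement could replace reductivity.
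\end{re}

\section{Reductive groups and integral extensions}\label{section:classical}

The following facts are needed only for part (b). In the first three, $G\subseteq\OO(V)$ is reductive and $K$ is a maximal compact subgroup, so that $\g$ is the complex span of the Lie algebra of $K$.

\begin{itemize}
\item[(A)] In a suitable orthonormal basis of $V$, the elements of $K$ are real matrices. Indeed, every compact subgroup of $\OO_n(\CC)$ is conjugate to a subgroup of $\OO_n(\RR)$; see \cite[Chapter 5]{OV}.
\item[(B)] (Kempf--Ness \cite{KN}.) Let $(-,-)$ be a $K$-invariant Hermitian inner product on $V$. If $(Ay,y)=0$ for all $A\in\g$, then the orbit $Gy$ is closed.
\item[(C)] Given two disjoint closed $G$-stable subsets of $V$, some $G$-invariant polynomial is $0$ on the first and $1$ on the second \cite[Corollary 1.2]{MFK}.
\item[(D)] (Going-down \cite[Theorem 5.16]{AM}.) Let $R\subseteq S$ be an integral extension of domains, with $R$ integrally closed, and let $\p$ be a prime ideal of $R$. Then every prime ideal $\mathfrak q$ of $S$ that is minimal over $\p S$ satisfies $\mathfrak q\cap R=\p$.
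\end{itemize}

\section{Proof of the Main Theorem}\label{section:proof}

Assume (1), and call the points $v\in V_0$ with the property in (1) \emph{regular}. We have $V_0\cap V_0^\perp=0$, and $(\g v)^\perp=V_0$ for regular $v$. Since the regular points span $V_0$,
\begin{equation}\tag{$\dagger$}\label{eq:perp}
\g x\perp V_0\quad\text{for every }x\in V_0.
\end{equation}
For regular $v$, the differential of the action map $G\times V_0\to V$ at $(1,v)$ has image $\g v+V_0=V$. So the translates of the regular points cover a dense open subset of $V$.

The first two lemmas hold for any $G$ and will give (a). The first is standard; see \cite[Theorem 4.1]{DHOST} and \cite[Lemma 4.2]{DLOT}.

\begin{lm}\label{lm:generic}
Let $Y\subseteq V$ be closed and let $U\subseteq Y^{\reg}$ be open and dense. For sufficiently general $u\in V$, the number of ED critical points on $Y$ is finite and constant, and all of them belong to $U$.
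\end{lm}
\begin{proof}
The pairs $(y,u)$ with $y\in Y^{\reg}$ and $u\in y+(T_yY)^\perp$ form an affine bundle over $Y^{\reg}$, whose total space has pure dimension $\dim V$. So the general fibre of its projection to $V$ is finite and of constant size. That fibre misses the part over $Y^{\reg}\setminus U$, which has smaller dimension.
\end{proof}

\begin{lm}\label{lm:tangent}
There is a $G$-stable dense open subset $U\subseteq X^{\reg}$ such that $U\cap V_0$ is a dense open subset of $X_1^{\reg}$ and
\[
T_xX=T_xX_1\oplus\g x\quad\text{for all }x\in U\cap V_0.
\]
\end{lm}
\begin{proof}
Take the points $x\in X^{\reg}$ at which $\dim\g x$ attains its maximum on the component of $X$ through $x$, and remove $\overline{GZ}$ for every non-dominant component $Z$ of $X_0$. The resulting set $U$ is open, dense and $G$-stable, and $U\cap V_0=U\cap X_1$.

Let $Z$ be a dominant component, and let $C$ be a component of $X$ containing it. The set $GC$ is a union of components of $X$, permuted transitively by $G$, so $\overline{GZ}=GC$. Hence $U$ meets $GZ$, and therefore $Z$. This shows that $U\cap V_0$ is dense in $X_1$.

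Now let $x\in U\cap Z$. Orbits through $Z$ have dimension at most $\dim\g x$, so the non-empty fibres of $G\times Z\to GC$ have dimension at least $\dim G-\dim\g x$. Thus
\[
\dim T_xX=\dim GC\leq\dim Z+\dim\g x\leq\dim T_xX_1+\dim\g x\leq\dim T_xX.
\]
The last step holds because $T_xX_1\subseteq V_0$ and $\g x\subseteq V_0^\perp$ are subspaces of $T_xX$ with zero intersection. So equality holds throughout. This gives the decomposition, and also $\dim T_xX_1=\dim Z$, whence $x\in X_1^{\reg}$.
\end{proof}

The next two lemmas will give (b).

\begin{lm}\label{lm:separate}
Let $G$ be reductive, let $Y\subseteq V$ be closed and $G$-stable, and let $x\in V_0\setminus Y$. Then some $G$-invariant polynomial vanishes on $Y$ but not at $x$.
\end{lm}
\begin{proof}
By (C), it is enough to show that $Gx$ is closed. Identify $V$ with $\CC^n$ as in (A), so that $\g$ is stable under complex conjugation. As $\RR^n$ is dense in $V$, it contains a point $gv$ with $g\in G$ and $v$ regular. Then $gV_0=(\g\, gv)^\perp$ is stable under complex conjugation, so it contains both $y=gx$ and $\bar y$. By \eqref{eq:perp} we have $\g y\perp gV_0$, and in particular $\langle\g y|\bar y\rangle=0$. Now (B), applied to the standard Hermitian inner product, shows that $Gy=Gx$ is closed.
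\end{proof}

\begin{lm}\label{lm:dominant}
If $G$ is reductive and \textup{(2)} holds, then every irreducible component $Z$ of $X_0$ is dominant.
\end{lm}
\begin{proof}
Since $GV_0$ is dense in $V$, restriction embeds $R=\CC[V]^G$ in $S=\CC[V_0]$. The ring $R$ is integrally closed, because a quotient of invariants that is integral over $R$ lies in $\CC[V]$ and is invariant. By Lemma~\ref{lm:separate} with $Y=\{0\}$, the homogeneous invariants of positive degree have no common zero in $V_0\setminus\{0\}$. By the Nullstellensatz, the ideal they generate in $S$ contains all forms of degree at least $N$, for some $N$. By induction on the degree, the forms of degree less than $N$ generate $S$ as an $R$-module. So $S$ is integral over $R$, and (D) applies.

Choose a component $C$ of $X$ containing $Z$, and let $\p\subseteq R$ be the prime ideal of invariants vanishing on $C$. By Lemma~\ref{lm:separate} with $Y=GC$, the zero set of $\p$ in $V_0$ is $GC\cap V_0$. This set lies between $Z$ and $X_0$, so $Z$ is one of its components. In other words, the ideal of $Z$ is minimal over $\p S$. By (D), every invariant that vanishes on $Z$ lies in $\p$. Lemma~\ref{lm:separate} with $Y=\overline{GZ}$ now gives $GC\cap V_0\subseteq\overline{GZ}$. Hence
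\[
C\cap GX_0\subseteq G(GC\cap V_0)\subseteq\overline{GZ}.
\]
By (2), the left-hand side is dense in $C$. So $C\subseteq\overline{GZ}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $U$ from Lemma~\ref{lm:tangent}, and consider the set of $u\in V$ that have exactly $\ED_V(X)$ critical points in $U$. This set is $G$-stable, since $G$ preserves $U$ and the form. Its interior is therefore $G$-stable, and is non-empty by Lemma~\ref{lm:generic}. As $GV_0$ is dense, this interior meets $V_0$. Applying Lemma~\ref{lm:generic} also to $X_1\subseteq V_0$, we find a regular $v\in V_0$ for which $X$ has exactly $\ED_V(X)$ critical points in $U$, and $X_1$ has exactly $\ED_{V_0}(X_1)$ critical points in $U\cap V_0$.

These two sets of critical points coincide. Indeed, if $x\in U$ is critical for $v$, then every $A\in\g$, being skew-adjoint, satisfies
\[
0=\langle v-x|Ax\rangle=\langle v|Ax\rangle=-\langle Av|x\rangle,
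\]
so $x\in(\g v)^\perp=V_0$. And for any $x\in U\cap V_0$ we have $v-x\perp\g x$ by \eqref{eq:perp}. So $v-x$ is perpendicular to $T_xX=T_xX_1\oplus\g x$ if and only if it is perpendicular to $T_xX_1$. This proves (a), and (b) follows by Lemma~\ref{lm:dominant}.
\end{proof}

\end{document}
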